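# INVERSE SCATTERING ON THE LINE FOR A NONLINEAR SCHRÖDINGER EQUATION WITH A NONHOLOMORPHIC POTENTIAL

Claude

*Autonomous unpublished manuscript*

**Abstract:** The equation $-u''+Q(x,u)u=k^2u$ is studied for potentials that are compactly supported in $x$ but need not be holomorphic in $u$. Small-amplitude scattering data, on any set of frequencies with an accumulation point, are shown to determine the Taylor series of every smooth potential. They therefore determine every potential that is real analytic in $\operatorname{Re}u$ and $\operatorname{Im}u$, including its linear part. For Kerr, saturable, and holomorphic potentials the reflected wave alone suffices. Arbitrary real powers of $|u|$ are recovered under a condition on the linear part. For holomorphic potentials without bound states, compact support is replaced by decay.

**Mathematics Subject Classification:** 34A55, 34L25, 34L30

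**Keywords:** inverse scattering, nonlinear potential, Kerr nonlinearity, products of Jost solutions

## 1. INTRODUCTION

We study complex-valued solutions of
$$-u''+Q(x,u)\,u=k^2u,\qquad x\in\mathbf R,\tag{1.1}$$
where $k>0$. We separate the linear part of the potential by writing
$$Q(x,u)\,u=q_0(x)\,u+N(x,u).\tag{1.2}$$
Except in Section 6, $q_0$ and $N$ may be complex and vanish for $x\notin[0,b]$. We call $Q$ *admissible* if $q_0$ is integrable, $N$ is measurable in $x$, $N(x,0)=0$, and for small $r$
$$|N(x,u)-N(x,w)|\le m_r(x)\,|u-w|\quad\text{for }|u|,|w|\le r,\qquad \lim_{r\to0}\|m_r\|_{L^1}=0.\tag{1.3}$$
We call $Q$ *smooth* if $Q(x,\cdot)$ is a $C^\infty$ function of $(\operatorname{Re}u,\operatorname{Im}u)$ on a fixed disc centered at $0$, and $Q$ and each of these derivatives are bounded by integrable functions of $x$. A smooth potential is admissible and has a formal Taylor series
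$$Q(x,u)\sim\sum_{j,l\ge0}q_{jl}(x)\,u^j\,\bar u^{\,l},\qquad q_{00}=q_0.\tag{1.4}$$

For small complex $\varepsilon$, let $u$ be the solution of (1.1) with
$$u=\varepsilon e^{-ikx}\quad(x\le0),\qquad u=A(k;\varepsilon)\,e^{ikx}+B(k;\varepsilon)\,e^{-ikx}\quad(x\ge b).\tag{1.5}$$
Thus $B$, $A$, and $\varepsilon$ are the incident, reflected, and transmitted amplitudes. The inverse problem is to find $Q$ from $A$ and $B$.

Aktosun, Papanicolaou, and Zisis [1, Theorem 5.2] proved uniqueness when $Q=\sum q_n(x)u^n$ is entire in $u$ with real, bounded, compactly supported coefficients, and $k$ ranges over an interval. Holomorphy excludes the usual models of nonlinear optics, such as the Kerr potential $q_0(x)+q(x)|u|^2$. Their inversion depends on it, because it uses the fact that powers of the Jost solution $f(x,k)$ are close to exponentials when $\operatorname{Im}k$ is large. The analytic continuation of $\bar f$ does not have this property unless $q_0=0$.

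We remove holomorphy. The data determine all the coefficients in (1.4), and hence every real-analytic $Q$ (Theorem 5.2). If $Q$ is holomorphic or depends only on $|u|$, it suffices to know $A$ as a function of $B$, which is measured on one side of the medium. We also recover sums $\sum q_j(x)|u|^{p_j}$ with unknown real exponents (Theorem 5.3), and we remove compact support in the holomorphic case (Theorem 6.1). The main tool is a completeness theorem for the products $f^\alpha\bar f^\beta$.

We do not settle the problem for an arbitrary nonlinearity. It remains open whether two smooth potentials with the same data must agree near $u=0$, rather than just to infinite order there. For noninteger powers we need either a condition on $q_0$ or the exclusion of a discrete set of exponents.

For nonholomorphic potentials on the line, Serov and Harju [3] and Serov [4] recover singularities of the coefficients from the Born approximation. Weder [2] recovers a series in $|u|^2$ from the time-dependent scattering operator, which involves superpositions of frequencies. In two or more dimensions, uniqueness is proved in [5,6] from all incident waves, and in [7] from partial data for a Kerr term with no linear potential. We know of no earlier uniqueness theorem for the data (1.5) with a Kerr term and an unknown $q_0$.

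The order-by-order reduction to linear integral equations comes from [1]. The Volterra argument in Proposition 2.2 is the classical one for products of solutions (see [8]). The comparison of exponential types in Section 4 is modeled on the proof of Titchmarsh's convolution theorem.

Section 2 treats the direct problem and a growth estimate. In Section 3 we recover $q_0$ and derive an integral identity for the nonlinear terms. The completeness theorem is proved in Section 4 and applied in Section 5. Section 6 deals with noncompact support, and Section 7 contains examples.

## 2. PRELIMINARIES

Let $f(x,k)$ and $v(x,k)$ solve
$$-\psi''+q_0(x)\,\psi=k^2\psi\tag{2.1}$$
with $f=e^{-ikx}$ for $x\le0$ and $v=e^{ikx}$ for $x\ge b$. Write $f=A_1(k)e^{ikx}+B_1(k)e^{-ikx}$ for $x\ge b$. The following standard facts come from iterating the Volterra equations for $f$ and $v$ [11,12], which does not require $q_0$ to be real.

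(i) The functions $f$, $v$, and $kB_1$ are entire in $k$, and $fv'-f'v=2ikB_1$.

(ii) For $\operatorname{Im}k\ge0$ and $|k|\ge1$, uniformly in $x\in\mathbf R$,
$$e^{ikx}f=1+O(1/|k|),\qquad e^{-ikx}v=1+O(1/|k|),\qquad B_1=1+O(1/|k|).\tag{2.2}$$
In each horizontal strip, $f=e^{-ikx}+O(1/|k|)$ uniformly for $x\in[0,b]$.

(iii) For $x\le0$,
$$v=B_1(k)\,e^{ikx}+D(k)\,e^{-ikx},\qquad D(k)=\frac1{2ik}\int_0^bq_0(t)\,e^{ikt}v(t,k)\,dt.\tag{2.3}$$

Let $G(x,t)$ solve (2.1) in $x$, with $G(t,t)=0$ and $G_x(t,t)=1$.

**Proposition 2.1.** *Let $Q$ be admissible and $k>0$. For small $|\varepsilon|$ there is a unique solution $u_\varepsilon$ of (1.1) equal to $\varepsilon e^{-ikx}$ for $x\le0$. As $\varepsilon,\varepsilon'\to0$,*
$$u_\varepsilon-u_{\varepsilon'}=(\varepsilon-\varepsilon')f+o(|\varepsilon-\varepsilon'|)\quad\text{in }C^1[0,b].\tag{2.4}$$

PROOF: The problem is equivalent to
$$u(x)=\varepsilon f(x,k)+\int_0^xG(x,t)\,N(t,u(t))\,dt.$$
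Let $C$ bound $|G|$ and $|G_x|$ on $[0,b]^2$, and put $r=2|\varepsilon|\max_{[0,b]}|f|$. Once $C\|m_r\|_{L^1}\le1/2$, the right side is a contraction of the ball of radius $r$ in $C[0,b]$. Uniqueness follows from (1.3). Subtracting the equations for $\varepsilon$ and $\varepsilon'$ and using (1.3) gives (2.4). ∎

Fix a set $\mathcal K\subset(0,\infty)$ with an accumulation point in $(0,\infty)$. Two potentials $Q$ and $\tilde Q$ have the *same scattering data* if $A=\tilde A$ and $B=\tilde B$ for each $k\in\mathcal K$ and all sufficiently small $\varepsilon$.

The zeros of $B_1$ and $\tilde B_1$ are isolated, and we discard them from $\mathcal K$. By (2.4), the map $\varepsilon\mapsto B$ is then a small Lipschitz perturbation of $\varepsilon\mapsto B_1\varepsilon$, so it is invertible near $0$. We say that $Q$ and $\tilde Q$ have the *same reflection data* if the maps $B\mapsto A$ agree near $0$ for each $k\in\mathcal K$. This is the weaker condition. It means that for each small $\varepsilon$ there is an $\tilde\varepsilon$ with
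$$u_\varepsilon=\tilde u_{\tilde\varepsilon}\quad\text{for }x\ge b,\qquad \tilde\varepsilon/\varepsilon\to B_1/\tilde B_1\quad\text{as }\varepsilon\to0.\tag{2.5}$$

Next let $\Pi=\{k:\operatorname{Im}k\ge\xi_0\}$, where $\xi_0\ge1$. We say that a relation holds as $k\to\infty$ *regularly* if it holds as $k\to\infty$ in the sector $|\operatorname{Re}k|\le\operatorname{Im}k-\xi_0$, with $|k-i\xi_0|$ outside some set of finite logarithmic length.

We use the Ahlfors–Heins theorem ([9]; [10, Chapter 7]) in the following form. If $\Psi\not\equiv0$ is bounded and analytic in $\Pi$, there is a $\tau\ge0$ such that $\Psi=O(e^{-\tau\operatorname{Im}k})$ throughout $\Pi$ and $\log|\Psi(k)|/\operatorname{Im}k\to-\tau$ as $k\to\infty$ regularly.

**Proposition 2.2.** *Let $q\in L^1(0,b)$ be nonzero, let $c=\max\operatorname{supp}q$, and let $\lambda>0$. Let $\mu(x,k)$ be continuous on $[0,b]\times\Pi$ and analytic in $k$, with $|\mu-1|\le C/|k|$. Then*
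$$\Phi(k):=\int_0^bq(x)\,e^{-i\lambda kx}\mu(x,k)\,dx$$
*is not identically zero, and $\log|\Phi(k)|=(\lambda c+o(1))\operatorname{Im}k$ as $k\to\infty$ regularly.*

PROOF: The function $\Psi(k)=e^{i\lambda ck}\Phi(k)$ is bounded in $\Pi$. By the Ahlfors–Heins theorem, it suffices to exclude the bound $\Psi=O(e^{-\lambda\eta\operatorname{Im}k})$ in $\Pi$ for small $\eta>0$.

The functions $\mu(x,\cdot)-1$ form a bounded set in the Hardy space $H^2(\Pi)$. By the Paley–Wiener theorem,
$$\mu(x,k)=1+\int_0^\infty K(x,t)\,e^{i\lambda kt}dt,\qquad \sup_x\int_0^\infty|K(x,t)|^2e^{-2\lambda\xi_0t}dt<\infty.$$
Extend $q$ by zero. For $\operatorname{Im}k>\xi_0$ we then have $\Psi(k)=\int_0^\infty w(t)e^{i\lambda kt}dt$, where
$$w(t)=q(c-t)+\int_0^tq(c-t')\,K(c-t',t-t')\,dt'.$$
If the bound held, $e^{-i\lambda\eta k}\Psi(k)/k$ would belong to $H^2(\Pi)$. The primitive of $w$, and hence $w$, would vanish on $(0,\eta)$. The Cauchy–Schwarz inequality would then give
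$$\int_0^\eta|q(c-t)|\,dt\le C\sqrt\eta\int_0^\eta|q(c-t)|\,dt,$$
with $C$ independent of $\eta\le1$. For small $\eta$ this contradicts the definition of $c$. ∎

## 3. RECOVERY OF $q_0(x)$ AND THE BASIC IDENTITY

**Proposition 3.1.** *Admissible potentials with the same reflection data satisfy $q_0=\tilde q_0$.*

PROOF: By (2.5), the Wronskian of $u_\varepsilon$ and $\tilde u_{\tilde\varepsilon}$ vanishes at $x=b$. Divide it by $\varepsilon\tilde\varepsilon$ and let $\varepsilon\to0$. For $k\in\mathcal K$ we obtain
$$0=(f\tilde f'-f'\tilde f)(b,k)=\int_0^b(\tilde q_0-q_0)\,f\tilde f\,dx.$$
The integral is entire in $k$, so it vanishes identically. Now apply Proposition 2.2 with $\lambda=2$ and $\mu=e^{2ikx}f\tilde f$. ∎

For a function $W(x,u)$, put $[W]_r=\int\sup_{|u|\le r}|W(x,u)|\,dx$. Let $P(x,u)$ be measurable in $x$ and continuous in $u$, with $[P]_1<\infty$. We say that $P$ is a *leading term of degree $s>1$* of $N-\tilde N$ if
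$$P(x,ru)=r^sP(x,u)\quad(r>0),\qquad [N-\tilde N-P]_r=o(r^s)\quad(r\to0).\tag{3.1}$$
Its angular Fourier coefficients
$$P_n(x)=\frac1{2\pi}\int_0^{2\pi}P(x,e^{i\theta})\,e^{-in\theta}d\theta,\qquad n\in\mathbf Z,$$
are integrable and determine $P$.

**Proposition 3.2.** *Let $Q$ and $\tilde Q$ be admissible, have the same reflection data, and satisfy (3.1). Then*
$$\int_0^bP_n(x)\,|f|^{s-n}f^n\,\psi\,dx=0,\qquad n\in\mathbf Z,\quad k\in\mathcal K,\tag{3.2}$$
*for $\psi=f$. If they have the same scattering data, (3.2) holds for every solution $\psi$ of (2.1).*

PROOF: Take $\varepsilon=re^{i\theta}$, and put $u=u_\varepsilon$, $\tilde u=\tilde u_{\tilde\varepsilon}$, and $y=u-\tilde u$. Since $q_0=\tilde q_0$,
$$y''+(k^2-q_0)\,y=h:=(N-\tilde N)(x,u)+\big(\tilde N(x,u)-\tilde N(x,\tilde u)\big).$$
As $y=0$ for $x\ge b$, we have $y(x)=-\int_x^bG(x,t)h(t)\,dt$. By (1.3) and (3.1),
$$\|y\|_\infty\le C\|h\|_{L^1}\le Cr^s+o(1)\|y\|_\infty,$$
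with the supremum taken over $[0,b]$. Thus $\|y\|_\infty=O(r^s)$, and the second term in $h$ is $o(r^s)$ in $L^1$. Since $u/r\to e^{i\theta}f$ uniformly, dominated convergence gives $r^{-s}h\to P(x,e^{i\theta}f)$ in $L^1$.

Green's formula gives $\int_0^bh\psi\,dx=(y\psi'-y'\psi)(0)$. For $x\le0$ we have $y=(\varepsilon-\tilde\varepsilon)f$. The boundary term therefore vanishes if $\psi=f$, and it vanishes for every $\psi$ if $\tilde\varepsilon=\varepsilon$. In either case $\int_0^bP(x,e^{i\theta}f)\psi\,dx=0$ for all $\theta$. The $n$th Fourier coefficient in $\theta$ of this identity is (3.2). ∎

## 4. COMPLETENESS OF THE PRODUCTS $f^\alpha\bar f^\beta$

Put $a=\min\operatorname{supp}q_0$, with $a=b$ if $q_0=0$. Let $\alpha$ and $\beta$ be real numbers such that
$$\sigma:=\alpha+\beta>0,\qquad \alpha-\beta\in\mathbf Z.$$
For real $k$, we interpret $f^\alpha\bar f^\beta$ as $|f|^{2\beta}f^{\alpha-\beta}$. When $\alpha$ and $\beta$ are not both nonnegative integers, we use the following condition.

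**(S)** *The function $q_0$ is real. Either $q_0\ge0$, or $q_0$ has bounded variation and $q_0(a+0)\ne0$.*

**Theorem 4.1.** *Assume that $\alpha$ and $\beta$ are nonnegative integers, or that (S) holds. Suppose that $q\in L^1(0,b)$ satisfies*
$$\int_0^bq(x)\,f(x,k)^\alpha\,\overline{f(x,k)}^{\,\beta}\,dx=0,\qquad k\in\mathcal K.\tag{4.1}$$
*Then $q=0$ on $(a,b)$. If $\alpha\ne\beta$, then $q=0$ on $(0,b)$.*

PROOF: The second assertion follows from the first. Indeed, $f=e^{-ikx}$ on $[0,a]$, so (4.1) then says that the entire function $\int_0^aq\,e^{-i(\alpha-\beta)kx}dx$ vanishes on $\mathcal K$.

To prove the first assertion, suppose that $c:=\max\operatorname{supp}q>a$. Conjugating (4.1) if necessary, we assume that $\alpha\ge\beta$.

*Step 1: continuation of $\bar f$.* The function $g(x,k)=\overline{f(x,\bar k)}$ is entire in $k$ and equals $\bar f$ for real $k$. It solves (2.1) with the potential $\bar q_0$, and it equals $e^{ikx}$ for $x\le0$. Let $f_*,v_*,B_*,D_*$ be the quantities $f,v,B_1,D$ for $\bar q_0$. By (2.3), $v_*=B_*g+D_*f_*$.

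Take $\xi_0$ so large that the errors in (2.2), for both $q_0$ and $\bar q_0$, are at most $1/2$ in $\Pi$. In $\Pi$ we have
$$g=f_*\,(z+\ell),\qquad z(x,k):=\frac{v_*}{B_*f_*}=e^{2ikx}\big(1+O(1/|k|)\big),\qquad \ell(k):=-\frac{D_*}{B_*}.\tag{4.2}$$
Write $\xi=\operatorname{Im}k$. Apply Proposition 2.2 with $\lambda=2$ to the integral in (2.3), after the substitution $t\mapsto b-t$. This gives
$$|\ell(k)|=e^{(-2a+o(1))\xi}\qquad\text{as }k\to\infty\text{ regularly}.\tag{4.3}$$

Let $\mu=(e^{ikx}f)^\alpha(e^{ikx}f_*)^\beta$, with principal branches, so that $\mu=1+O(1/|k|)$. We shall find a set $\Gamma\subset\Pi$ that meets every large circle centered at $i\xi_0$, and on which $\operatorname{Re}k=o(\xi)$ and
$$\int_0^cq(x)\,e^{-i\sigma kx}\mu(x,k)\,\big(z(x,k)+\ell(k)\big)^\beta\,dx=0.\tag{4.4}$$
The power in (4.4) is a branch continuous in $x$. When $\beta<0$ we shall also have, for large $k\in\Gamma$,
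$$|z(x,k)+\ell(k)|\ge|\ell(k)|/2,\qquad x\in[0,b].\tag{4.5}$$

*Step 2: construction of $\Gamma$.* If $\alpha$ and $\beta$ are nonnegative integers, then $\int qf^\alpha g^\beta dx$ is entire and vanishes identically. We take for $\Gamma$ the part of the imaginary axis in $\Pi$.

Now assume (S). Then $f_*=f$ and $g(x,k)=f(x,-k)$. Let
$$\mathcal U=\{k\in\mathbf C:\ f(x,k)\,g(x,k)\ne0\text{ for all }x\in[0,b]\}.$$
This set is open. It contains $(0,\infty)$, because there $f$ and $\bar f$ have a nonzero Wronskian. For $k\in\mathcal U$, define $\log f=\int_0^xf'/f$ and $\log g=\int_0^xg'/g$. Then
$$I(k)=\int_0^bq\,\exp(\alpha\log f+\beta\log g)\,dx$$
is analytic in $\mathcal U$ and equals the integral in (4.1) for $k>0$. It therefore vanishes on the component $\mathcal U_0$ of $\mathcal U$ that contains $(0,\infty)$. Hence (4.4) holds on $\mathcal U_0\cap\Pi$.

Suppose first that $q_0\ge0$. For $\xi\ge0$, the Volterra equations for $f(x,\pm i\xi)$ have nonnegative kernels, so $f(x,\pm i\xi)\ge e^{\pm\xi x}>0$. Thus the nonnegative imaginary axis lies in $\mathcal U_0$. On its part in $\Pi$ we likewise have $v>0$ and $B_1>0$, and hence $z>0$ and $\ell>0$. This part serves as $\Gamma$, and (4.5) holds.

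Suppose next that $q_0$ has bounded variation and $q_0(a+0)\ne0$. Integration by parts gives
$$\int q_0\,e^{2ikt}dt=-\frac{e^{2ika}}{2ik}\Big(q_0(a+0)+\int_{(a,\infty)}e^{2ik(t-a)}dq_0(t)\Big).$$
The last integral tends to zero as $\xi\to\infty$, uniformly in $\operatorname{Re}k$. Replacing $e^{2ikt}$ by $e^{ikt}v$ on the left changes that side by $O(e^{-2a\xi}/(\xi|k|))$. Therefore
$$\ell(k)=\frac{q_0(a+0)}{(2ik)^2}\,e^{2ika}\,(1+o(1)),\qquad \xi\to\infty,\tag{4.6}$$
uniformly in $\operatorname{Re}k$. Moreover, by (i) and (ii) of Section 2,
$$\frac{z'}{z}=\frac{2ikB_1}{fv}=2ik+O(1),\qquad x\in\mathbf R.\tag{4.7}$$

Enlarge $\xi_0$ so that the error in (4.6) is at most $1/2$ and $\partial_x\log|z|\le-\xi$ in $\Pi$. For each $k\in\Pi$ there is then exactly one $X(k)\in\mathbf R$ with $|z(X(k),k)|=|\ell(k)|$, and $X$ is continuous. By (4.2) and (4.6),
$$2\xi\,(X(k)-a)=2\log|k|+O(1).$$
Enlarging $\xi_0$ again, we may assume that the right side is at least $\log|k|$. The same formulas show that $z(X(k),k)/\ell(k)=e^{i\Theta(k)}$, where $\Theta$ is real and continuous in $\Pi$ and
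$$\Theta(k)=2\,(X(k)-a)\operatorname{Re}k+O(1).$$
In particular, $\Theta$ is bounded on the imaginary axis, and
$$\Theta(k)\ge\frac{\operatorname{Re}k}{\xi}\,\log|k|-C\qquad\text{for }\operatorname{Re}k\ge0.\tag{4.8}$$

By (ii) of Section 2, $\mathcal U_0$ contains a half-strip $\{\operatorname{Re}k\ge R_0,\ 0\le\xi\le\xi_0\}$. Fix an integer $j$ such that $\Theta<2\pi j$ on the imaginary axis and on the segment from $i\xi_0$ to $R_0+i\xi_0$. Let
$$\Lambda=\{k\in\Pi:\ \operatorname{Re}k\ge0,\ \Theta(k)=2\pi j\}.$$
For $k\in\Lambda$ we have $z=\ell$ at $x=X(k)$, and $|z|\ne|\ell|$ at all other $x$. Hence $z+\ell$ never vanishes, and $\Lambda\subset\mathcal U$.

Given $Y>\xi_0$, consider the rectangle $0\le\operatorname{Re}k\le R$, $\xi_0\le\xi\le Y$. We have $\Theta<2\pi j$ on its left side and, by (4.8), $\Theta>2\pi j$ on its right side if $R$ is large. The closed set $\Lambda$ separates these two sides, so it contains a continuum joining the bottom to the top. This continuum meets the bottom within the half-strip, and so it lies in $\mathcal U_0$. By (4.8), it meets the bottom in a bounded set independent of $Y$.

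Let $\Gamma$ be the union of these continua over all $Y$. Then $\Gamma$ meets every large circle centered at $i\xi_0$, and (4.8) gives $\operatorname{Re}k=O(\xi/\log|k|)$ on $\Gamma$.

It remains to check (4.5). By (4.7), for $k\in\Gamma$ we have $z/\ell=e^w$ with $w=(x-X(k))(2ik+O(1))$. For large $k\in\Gamma$ this gives $|\operatorname{Im}w|\le|\operatorname{Re}w|$. If $|\operatorname{Re}w|\le1$, then $\operatorname{Re}e^w>0$ and $|1+e^w|\ge1$. Otherwise $|1+e^w|\ge1-e^{-1}$. Thus (4.5) holds.

*Step 3: comparison of growth rates.* Put $d=(a+c)/2$ and
$$\Phi(k)=\int_d^cq\,e^{-i\sigma kx}\mu\,dx.$$
The union of two sets of finite logarithmic length omits arbitrarily large radii. By Proposition 2.2, we can therefore choose a sequence $k\to\infty$ in $\Gamma$ along which both (4.3) and $|\Phi(k)|=e^{(\sigma c+o(1))\xi}$ hold. Along this sequence, uniformly for $x\in[0,b]$,
$$|z/\ell|\le e^{(2(a-x)+o(1))\xi}.\tag{4.9}$$

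On $[d,c]$ we have $|z/\ell|\le e^{-(c-a+o(1))\xi}$. Hence $(z+\ell)^\beta=\gamma\,(1+O(|z/\ell|))$ there, where $\gamma$ is independent of $x$ and $|\gamma|=|\ell|^\beta$. The part of (4.4) over $[d,c]$ thus equals
$$\gamma\Big(\Phi(k)+O\big(e^{(\sigma c-(c-a)+o(1))\xi}\big)\Big),$$
and its modulus is $|\ell|^\beta e^{(\sigma c+o(1))\xi}$.

On $[0,d]$, write $t_+=\max\{t,0\}$. Using (4.5) if $\beta<0$, we have
$$|z+\ell|^\beta\le C|\ell|^\beta(1+|z/\ell|)^{\beta_+}.$$
By (4.9), the integrand in (4.4) is at most
$$|q(x)|\,|\ell|^\beta\exp\Big(\big(\sigma x+2\beta_+(a-x)_++o(1)\big)\xi\Big).$$
Since $\alpha\ge\beta$, we have $2\beta_+\le\sigma$, and so $\sigma x+2\beta_+(a-x)_+\le\sigma d$ on $[0,d]$. The part of (4.4) over $[0,d]$ therefore has modulus at most $|\ell|^\beta e^{(\sigma d+o(1))\xi}$. As $d<c$, the two parts cannot cancel. This contradicts (4.4). ∎

Completeness yields a stable inversion formula.

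**Proposition 4.2.** *Under the hypotheses of Theorem 4.1 with $\alpha\ne\beta$, define $\mathcal J:L^2(0,b)\to L^2(\mathbf R)$ by*
$$(\mathcal Jq)(k)=\int_0^bq\,f^\alpha\bar f^\beta\,dx.$$
*Then $\mathcal J^*\mathcal J$ has a bounded inverse, and $q=(\mathcal J^*\mathcal J)^{-1}\mathcal J^*(\mathcal Jq)$.*

PROOF: For real $k$, the kernel of $\mathcal J$ is $e^{-i(\alpha-\beta)kx}+O(1/(1+|k|))$. Thus $\mathcal J$ is a Fourier transform plus a Hilbert–Schmidt operator, and $\mathcal J^*\mathcal J-2\pi|\alpha-\beta|^{-1}I$ is compact. By Theorem 4.1, $\mathcal J^*\mathcal J$ is injective, so the Fredholm alternative applies. ∎

## 5. UNIQUE RECOVERY OF $Q(x,u)$

We first show that the difference of two potentials with the same data cannot have a nonzero leading term.

**Theorem 5.1.** *Let $Q$ and $\tilde Q$ be admissible and have the same reflection data, so that $q_0=\tilde q_0$. Let $P$ be a leading term of $N-\tilde N$. Assume that $P$ is a polynomial in $u$ and $\bar u$, or that (S) holds. Then $P_n=0$ for $n\ne-1$, and $P_{-1}=0$ on $(a,b)$. If the scattering data are the same, then $P=0$.*

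PROOF: With $\psi=f$, identity (3.2) is (4.1) with
$$q=P_n,\qquad \alpha=\frac{s+n}2+1,\qquad \beta=\frac{s-n}2.$$
If $P$ is a polynomial, these exponents are nonnegative integers whenever $P_n\ne0$. They are equal only for $n=-1$. Theorem 4.1 gives the first assertion.

If the scattering data are the same, use (3.2) with $n=-1$ and $\psi=f(x,-k)$. Since $P_{-1}$ is supported in $[0,a]$, we obtain $\int_0^aP_{-1}e^{2ikx}dx=0$ on $\mathcal K$. Hence $P_{-1}=0$. ∎

Our main result follows. It places no sign, size, or regularity condition on the integrable function $q_0$.

**Theorem 5.2.** *Let $Q$ and $\tilde Q$ be smooth, complex-valued potentials supported in $[0,b]$. Assume one of the following.*

(i) *They have the same scattering data on $\mathcal K$.*

(ii) *They have the same reflection data on $\mathcal K$, and $q_{j,j+2}=\tilde q_{j,j+2}$ on $(0,a)$ for all $j\ge0$. The latter condition is automatic if each potential is holomorphic in $u$ or depends on $u$ only through $|u|$.*

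*Then $q_{jl}=\tilde q_{jl}$ for all $j,l\ge0$. If $Q(x,\cdot)$ and $\tilde Q(x,\cdot)$ are real analytic for almost every $x$, then $Q=\tilde Q$.*

PROOF: By Proposition 3.1, $q_{00}=\tilde q_{00}$. Suppose that some coefficients differ, and let $m\ge1$ be the least value of $j+l$ for which this happens. By Taylor's theorem,
$$P=\sum_{j+l=m}(q_{jl}-\tilde q_{jl})\,u^{j+1}\bar u^{\,l}$$
is a nonzero leading term of $N-\tilde N$, of degree $m+1$. The coefficient $P_{-1}$ comes only from the term with $l=j+2$. In either case Theorem 5.1 gives $P=0$, a contradiction. The last assertion follows from the identity theorem. ∎

Theorem 5.2 contains [1, Theorem 5.2], which is the case where $q_{jl}=0$ for all $l\ge1$.

Next consider potentials that need not be smooth at $u=0$:
$$Q(x,u)=q_0(x)+\sum_{j\ge1}q_j(x)\,|u|^{p_j},\qquad \sum_{j\ge1}(1+p_j)\,\|q_j\|_{L^1}\,r^{p_j}<\infty\ \text{ for some }r>0.\tag{5.1}$$
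Here $0<p_1<p_2<\cdots$, and $p_j\to\infty$ if the sum is infinite. These potentials are admissible.

**Theorem 5.3.** *Let $Q$ and $\tilde Q$ have the form (5.1), possibly with different exponents, and have the same reflection data.*

(i) *If $q_0$ satisfies (S), then $Q=\tilde Q$.*

(ii) *For every real $q_0$ there is a set $\Sigma$, depending only on $q_0$ and $b$ and without accumulation points in $(0,\infty)$, with the following property. If the coefficients of $Q$ and $\tilde Q$ are real and their exponents lie outside $\Sigma$, then $Q=\tilde Q$.*

PROOF: We have $q_0=\tilde q_0$. If $Q\ne\tilde Q$, let $p$ be the least exponent whose coefficients differ, and let $q\ne0$ be their difference. Then $P=q|u|^pu$ is a leading term, and $P_1=q$. Theorem 5.1 proves (i).

For (ii), Proposition 3.2 gives $\int q|f|^pf^2dx=0$ on $\mathcal K$. The identity extends to $k>0$ by analyticity, as in Step 2 above, and to $k<0$ by conjugation. For real $k$,
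$$|f|^pf^2=e^{-2ikx}+O(1/(1+|k|)),$$
locally uniformly in $\operatorname{Re}p>0$. Hence the Fourier transform of $q$ is square integrable, and $q\in L^2$.

Let $\mathcal J_p:L^2(0,b)\to L^2(\mathbf R)$ have the kernel $|f|^pf^2$. The operators $\mathcal J_{\bar p}^*\mathcal J_p-\pi I$ are compact and analytic in $\operatorname{Re}p>0$. By Proposition 4.2, $\mathcal J_2^*\mathcal J_2$ is invertible. By the analytic Fredholm theorem, $\mathcal J_{\bar p}^*\mathcal J_p$ is invertible outside a discrete set $\Sigma$. For $p\notin\Sigma$, the equation $\mathcal J_pq=0$ forces $q=0$, a contradiction. ∎

The proofs also give a recovery procedure. We describe it for a smooth potential with real $q_0$, square-integrable coefficients, and $q_{j,j+2}=0$ for all $j$.

(i) Obtain $A_1$ and $B_1$ as the limits of $A/\varepsilon$ and $B/\varepsilon$. Recover $q_0$ and $f$ by the linear theory, as in [1, Section 3].

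(ii) Suppose that the $q_{jl}$ with $j+l<m$ are known. Let $\tilde Q$ be the polynomial with these coefficients, and compute its data $\tilde A$ and $\tilde B$. The argument of Proposition 3.2, with $\tilde\varepsilon=\varepsilon=re^{i\theta}$ and integration from $x=0$, gives
$$\lim_{r\to0}\frac{2ik\,[B_1(A-\tilde A)-A_1(B-\tilde B)]}{r^{m+1}}=\sum_{j+l=m}e^{i(j+1-l)\theta}\int_0^bq_{jl}\,f^{j+2}\bar f^{\,l}\,dx.$$

(iii) Separate the terms by Fourier analysis in $\theta$, continue them analytically to all real $k$, and apply Proposition 4.2.

## 6. POTENTIALS WITHOUT COMPACT SUPPORT

In this section $Q=\sum_{n\ge0}q_n(x)u^n$ has real coefficients on the whole line. We assume that, for some $r>0$ and all $n,M\ge1$,
$$\int_{\mathbf R}(1+|x|)\,|q_0|\,dx<\infty,\qquad \sum_{n\ge1}\|q_n\|_{L^1(\mathbf R)}\,r^n<\infty,\qquad \int_0^\infty x^M|q_n|\,dx<\infty.\tag{6.1}$$
The conditions (1.5), and those defining $f$ and $v$, are now understood asymptotically as $x\to\pm\infty$. For each $k>0$, the functions $f$, $G$, and their $x$-derivatives are bounded. Proposition 2.1 therefore holds with $[0,b]$ replaced by $\mathbf R$. So does Proposition 3.2, once $q_0=\tilde q_0$ is known.

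Let $T=1/B_1$ and $R=A_1/B_1$. Let $\mathcal W$ be the algebra of functions $\int_{\mathbf R}K(t)e^{ikt}dt$ with $K\in L^1$, normed by $\|K\|_{L^1}$. Let $\mathcal W_+$ be the subalgebra for which $K$ is supported in $[0,\infty)$. Suppose that (2.1) has no bound states. We use the following known facts.

(i) The coefficient $R$ determines $q_0$ among such potentials [11,12].

(ii) We have $R,\,T-1\in\mathcal W$ [13, Theorem 2.1]. The function $T$ is analytic in the upper half plane, and bounded and continuous on its closure [14]. Hence $T-1\in\mathcal W_+$.

(iii) The functions $e^{ikx}f-1$ and $e^{-ikx}v-1$ belong to $\mathcal W_+$ for each $x$. The norm of the first is bounded for $x\le0$. The norm of the second is bounded for $x\ge0$ and tends to zero as $x\to+\infty$ [13, Section 2].

(iv) The estimates (2.2) remain valid, and $Tf=\bar v+Rv$ for real $k\ne0$ [11].

**Theorem 6.1.** *Let $Q$ and $\tilde Q$ satisfy (6.1), and suppose that $q_0$ and $\tilde q_0$ have no bound states. If the reflection data agree for all $k>0$, then $Q=\tilde Q$.*

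PROOF: The derivative at $0$ of the map $B\mapsto A$ is $R(k)$, and $R(-k)=\overline{R(k)}$. Thus $q_0=\tilde q_0$ by (i).

Suppose that $n\ge1$ is the least index with $q:=q_n-\tilde q_n\ne0$, and put $\nu=n+2$. Proposition 3.2 and conjugation give $\int qf^\nu dx=0$ for all real $k\ne0$.

Let $\phi(x,k)=T(k)e^{ikx}f(x,k)$. By (ii) and (iii),
$$\phi(x,k)^\nu=1+\int_0^\infty K(x,t)\,e^{i\nu kt}dt.$$
We have $C_0:=\sup_x\|K(x,\cdot)\|_{L^1}<\infty$. For $x\le0$ this follows from (ii) and (iii), and for $x\ge0$ we use (iv) as well. By (2.2) and Plancherel's theorem, $\sup_x\|K(x,\cdot)\|_{L^2}<\infty$ too.

As $x\to+\infty$, (iii) and (iv) give $\phi=1+Re^{2ikx}+o(1)$, with the error measured in $\mathcal W$. Hence
$$\phi^\nu-1=\sum_{j=1}^\nu\binom\nu jR^je^{2ijkx}+o(1).$$
The $j$th term contributes to $K(x,\cdot)$ a fixed integrable function translated by $2jx/\nu$. Therefore
$$\lim_{x\to+\infty}\int_0^{x/\nu}|K(x,t)|\,dt=0.\tag{6.2}$$

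Since $\int q\,e^{-i\nu kx}\phi^\nu dx=0$, uniqueness for the Fourier transform gives
$$q(y)=-\int_y^\infty q(x)\,K(x,x-y)\,dx\qquad\text{for almost every }y.\tag{6.3}$$
Multiply by $y^M$ and integrate over $y>Y>0$. Splitting the inner integral at $x-y=x/\nu$, we obtain
$$\int_Y^\infty y^M|q(y)|\,dy\le\int_Y^\infty x^M|q(x)|\left[\int_0^{x/\nu}|K(x,t)|\,dt+C_0\Big(1-\frac1\nu\Big)^M\right]dx.$$
Choose $M$ large, and then choose $Y$ by (6.2), so that the bracket is at most $1/2$. The integrals are finite by (6.1), so $q=0$ on $(Y,\infty)$.

Thus $c=\max\operatorname{supp}q$ is finite. Now (6.3) and the $L^2$ bound on $K$ give
$$\int_{c-\eta}^c|q|\,dx\le C\sqrt\eta\int_{c-\eta}^c|q|\,dx,$$
which is impossible for small $\eta$. ∎

## 7. EXAMPLES

Let $q_0$ equal a real constant $\gamma\ne0$ on $[0,b]$, and put $\kappa=\sqrt{k^2-\gamma}$, with $\kappa\sim k$ at infinity. On $[0,b]$ the continuation of $\bar f$ is
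$$g(x,k)=\frac{\kappa+k}{2\kappa}\,e^{i\kappa x}+\frac{\kappa-k}{2\kappa}\,e^{-i\kappa x}.$$
The second term is $O(k^{-2})$ on the real axis, but for $x>0$ it dominates far up the imaginary axis. This is the term isolated as $\ell f_*$ in (4.2). If $\gamma<0$, then $g(\cdot,i\xi)$ has a zero in $(0,b)$ for every large $\xi$. The imaginary axis then cannot be used for noninteger powers, which is why the set $\Gamma$ is needed in Section 4.

Next let
$$Q(x,u)=q_0(x)+\frac{q_1(x)\,|u|^2}{1+q_2(x)\,|u|^2},$$
where $q_0,q_1\in L^1(0,b)$ are complex and $q_2\ge0$ is bounded. This includes absorbing Kerr media and saturable media. By Theorem 5.2(ii), the reflection data on any interval of frequencies determine $q_0$, $q_1$, and the values of $q_2$ wherever $q_1\ne0$.

The last two examples concern the hypotheses. Adding to $Q$ a smooth term supported in $0\le x\le b$ and $1\le|u|\le2$ does not change the data for small $\varepsilon$. Thus real analyticity cannot be replaced by smoothness in the last assertion of Theorem 5.2.

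Finally, the potentials $Q=-2\operatorname{sech}^2(x-x_0)$ satisfy (6.1) and have one bound state. They all give $A=0$ and $B=\varepsilon(k-i)/(k+i)$, whatever the value of $x_0$. The assumption on bound states therefore cannot be dropped from Theorem 6.1.
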